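\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal equations with singular nonlinearities]{Nonlocal elliptic equations with singular nonlinearities: the optimal ranges of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive weak-dual solutions of $\LL u=u^{-q}$ in a bounded $C^2$ domain, where the Green kernel of $\LL$ satisfies the standard two-sided estimate with order $2s$ and boundary exponent $\gamma$. Using only this estimate, we find all triples $(s,\gamma,q)$ for which a solution exists, and the sharp boundary behavior in every case. This answers the two questions left open by Arora, Nguyen and R\u adulescu. The classification follows from an existence criterion and a two-sided pointwise formula for $\LL u=a(\delta)f(u)$, where $\delta$ is the distance to the boundary, $a$ is a doubling weight and $f$ is any positive continuous nonincreasing function. We also determine when uniqueness needs a comparison principle. For positive self-adjoint operators with $s\le1$ and $\gamma>s-\frac12$, uniqueness holds if $(2s-1)q\le 2s+1$, and it can fail for every larger $q$ in the range of existence.

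\smallskip
\noindent\textsc{Key words}: singular nonlinearities; nonlocal elliptic equations; Green function; weak-dual solution; quasi-metric kernel.

\smallskip
\noindent\textsc{2020 Mathematics Subject Classification}: 35J75, 35A01, 35A02, 35B33, 45G10, 47G20.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The restricted, spectral and censored fractional Laplacians of a bounded domain are different operators, but their Green kernels obey estimates of the same form. These estimates involve two numbers, the order $2s$ and a boundary exponent $\gamma$. Taking the estimates as the starting point has led to a common theory of linear and sublinear equations for all such operators \cite{AGV,BFV}.

This paper concerns the singular problem
\begin{equation}\label{P}\tag{$P_q$}
\LL u=u^{-q},\quad u>0\quad\text{in }\Omega,
\end{equation}
with $q>0$ and homogeneous boundary or exterior Dirichlet conditions.

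In the local case, the basic results are due to Crandall, Rabinowitz and Tartar \cite{CRT} and to Lazer and McKenna \cite{LM}, who showed that the solution has finite energy exactly when $q<3$. Taliaferro \cite{T} found the existence criterion for the weighted equation on an interval. In the nonlocal case, Adimurthi, Giacomoni and Santra \cite{AGS} treated the restricted fractional Laplacian. Recent work deals with operators in nondivergence form \cite{KPR}, weighted fractional problems in a half-space \cite{GZ} and logarithmic operators \cite{AV}.

The closest work, and to our knowledge the best result for the whole class, is that of Arora, Nguyen and R\u adulescu \cite[Theorems 3.3 and 3.4]{ANR}. Besides the kernel estimate they make six assumptions, including a convexity inequality that yields Kato's inequality. For $s-\frac12<\gamma<2s$ they obtain existence, uniqueness and boundary estimates when $q$ is below an exponent $q^{**}_{s,\gamma}$. They also cover $\gamma=s-\frac12$ with $q<q^*_{s,\gamma}:=\frac{2s}{\gamma}-1$. They leave two questions open.
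\begin{enumerate}
\item If $q=q^*_{s,\gamma}$ and $s-\frac12<\gamma<s$, their upper and lower bounds differ by a logarithm. What is the true rate?
\item What happens if $\gamma<2s-1$ and $q\ge q^{**}_{s,\gamma}$?
\end{enumerate}

Our method comes from the theory of quasi-metric kernels, which Kalton and Verbitsky \cite{KV} applied to superlinear equations. For sublinear powers, Verbitsky \cite{V} obtained two-sided estimates, existence criteria and uniqueness. Grigor'yan and Verbitsky \cite{GV} used a weak domination principle to prove one-sided estimates. Their results include negative powers, but as absorption terms, so with the sign opposite to that in \eqref{P}.

\medskip
\noindent\textbf{Objectives of this paper.} We answer both questions and classify \eqref{P} for all $s$, $\gamma$ and $q$, assuming only the kernel estimate. The rate in the first question is $\delta^\gamma\ln^{\gamma/2s}(1/\delta)$. In the second there is no solution when $\gamma>s-\frac12$. When $\gamma=s-\frac12$ the endpoint is solvable, with a different logarithmic rate, and when $\gamma<s-\frac12$ the threshold changes. We then ask whether uniqueness also follows from the kernel estimate, with or without positivity of the operator. In both cases we find the exact range of $q$ in which it does.

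\medskip
\noindent\textbf{Outline of the paper.} Section \ref{s:def} contains the assumptions and examples, and Section \ref{s:main} the results. Section \ref{s:prel} collects the linear tools. Existence and boundary behavior are treated in Section \ref{s:ex}, and uniqueness in Section \ref{s:un}. The Appendix compares our assumptions with those of \cite{ANR}.

\section{Definitions, assumptions and examples}\label{s:def}

\subsection{Notation}
Throughout, $\Omega\subset\mathbb R^N$ is a bounded $C^2$ domain, $N\ge2$, $0<2s<N$ and $\gamma>0$. We put
\[
\delta(x)=\dist(x,\partial\Omega),\qquad d_\Omega=2\diam\Omega,\qquad t_0=\max_\Omega\delta,\qquad X=L^1(\Omega,\delta^\gamma dx).
\]
We write $g\lesssim h$ if $g\le Ch$, and $g\asymp h$ if $g\lesssim h\lesssim g$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $(\phi\otimes\psi)(x,y)=\phi(x)\psi(y)$. For $0<t\le t_0$ let
\begin{equation}\label{k}
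k(t):=\int_t^{d_\Omega}r^{2s-2\gamma-2}\,dr\asymp
\begin{cases}
t^{2s-2\gamma-1}&\text{if }\gamma>s-\frac12,\\
\ln(d_\Omega/t)&\text{if }\gamma=s-\frac12,\\
1&\text{if }\gamma<s-\frac12,
\end{cases}
\qquad m(t):=t^\gamma k(t).
\end{equation}

\subsection{Main assumptions}
The operator $\LL$ enters through its Green operator $\GG[g](x)=\int_\Omega G(x,y)g(y)\,dy$. The following is assumed everywhere.
\begin{itemize}
\item[(G)] The kernel $G$ is Borel and symmetric, and for $x\ne y$
\[
G(x,y)\asymp\frac1{|x-y|^{N-2s}}\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^\gamma\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^\gamma .
\]
\end{itemize}
In particular $\GG$ is bounded on $L^2(\Omega)$. Two further conditions appear only in the discussion of uniqueness.
\begin{itemize}
\item[(P)] $\int_\Omega h\,\GG[h]\,dx>0$ for $0\ne h\in L^2(\Omega)$. That is, $\LL=\GG^{-1}$ is positive and self-adjoint.
\item[(K)] Condition (P) holds, and $(\LL+n)^{-1}$ preserves nonnegativity for every $n\in\mathbb N$.
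\end{itemize}

For comparison we recall the assumptions of \cite{ANR}, where $s,\gamma\le1$. Conditions (L1) and (L2) say that $\LL$ is the Friedrichs extension of a symmetric operator $C_c^\infty(\Omega)\to L^2(\Omega)$ with a positive lower bound. Condition (L3) says that its form domain $\mathbb H$ is $H^s_{00}(\Omega)=\{u\in H^s(\Omega):u/\delta^s\in L^2(\Omega)\}$, which is $H_0^1(\Omega)$ if $s=1$. Condition (L4) is
\[
\langle p(u),v\rangle_{\mathbb H}\le\langle u,p'(u)v\rangle_{\mathbb H}
\]
for $u,v\in\mathbb H\cap L^\infty(\Omega)$ with $v\ge0$, and convex $p\in C^{1,1}(\mathbb R)$ with $p(0)=p'(0)=0$. Finally, (G1) says that $\GG$ is a right inverse of $\LL$, (G2) is (G), and (G3) is a continuity property of $G$ off the diagonal. Together these imply (K), and they force $\gamma\ge 2s-1$ (Proposition \ref{p:app}). So the second question above has content only once they are relaxed, as is done for Hardy potentials in the Appendix of \cite{ANR}.

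\subsection{Examples}\label{ss:ex}
\textbf{Fractional Laplacians.} The restricted ($\gamma=s$), spectral ($\gamma=1$) and censored ($s>\frac12$, $\gamma=2s-1$) fractional Laplacians satisfy (G) and (K); see \cite{ANR,CK}.

\smallskip
\noindent\textbf{Hardy potentials.} Let $\Omega$ be smooth and convex, $N\ge3$ and $0<\mu\le\frac14$. Then $-\Delta-\mu\delta^{-2}$ satisfies (G) with $s=1$ and $\gamma=\frac12+\sqrt{1/4-\mu}$ \cite{FMT}. It satisfies (K) by the Beurling--Deny criterion.

\smallskip
\noindent\textbf{The clamped plate.} In a ball with $N\ge5$, the operator $\Delta^2$ with Dirichlet conditions satisfies (G) with $s=\gamma=2$ \cite[Chapter 4]{GGS}.

\smallskip
\noindent\textbf{A model kernel.} For any $s$ and $\gamma$, the kernel
\[
G(x,y)=\int_0^\infty\Big(\frac{\delta(x)}r\wedge1\Big)^\gamma\Big(\frac{\delta(y)}r\wedge1\Big)^\gamma e^{-|x-y|^2/r^2}\,r^{2s-N-1}\,dr
\]
satisfies (G), as the substitution $r=|x-y|r'$ shows. It satisfies (P) because Gaussians are strictly positive definite.

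\section{Description of main problems and results}\label{s:main}

Along with \eqref{P} we consider
\begin{equation}\label{PF}\tag{$P_F$}
\LL u=F(x,u),\quad u>0\quad\text{in }\Omega,
\end{equation}
where $F:\Omega\times(0,\infty)\to(0,\infty)$ is measurable in $x$ and continuous in $u$. We use the notion of solution of \cite{ANR}.

\begin{definition}
A positive function $u\in X$, extended by zero outside $\Omega$, is a \emph{weak-dual solution} of \eqref{PF} if $F(\cdot,u)\in X$ and
\[
\int_\Omega u\,\xi\,dx=\int_\Omega F(x,u)\,\GG[\xi]\,dx\qquad\text{for all }\xi\in\delta^\gamma L^\infty(\Omega).
\]
\end{definition}

Put
\[
q^*:=\frac{2s}\gamma-1,\qquad
q^\sharp:=\begin{cases}
+\infty&\text{if }\gamma\ge2s-1,\\[2pt]
\frac{\gamma+1}{2s-1-\gamma}&\text{if }s-\frac12\le\gamma<2s-1,\\[2pt]
1+\frac1\gamma&\text{if }\gamma<s-\frac12 .
\end{cases}
\]
For $\gamma\ge s-\frac12$, the number $q^\sharp$ is the exponent $q^{**}_{s,\gamma}$ of \cite{ANR}. We call $q>0$ \emph{admissible} if $q<q^\sharp$, or if $q=q^\sharp$ and $\gamma=s-\frac12$.

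\begin{theorem}\label{t:power}
Assume \textup{(G)}. Problem \eqref{P} has a weak-dual solution if and only if $q$ is admissible. Every solution $u$ behaves as follows in $\Omega$.

{\sc I. Weakly singular nonlinearity.} If $q<q^*$, then $u\asymp\delta^\gamma$.

{\sc II. Critical nonlinearity.} If $q=q^*$, then
\[
u\asymp\delta^\gamma\ln^{\frac\gamma{2s}}\Big(\frac{d_\Omega}\delta\Big)\ \text{ if }\gamma>s-\tfrac12,
\qquad
u\asymp\delta^\gamma\ln^{\frac\gamma{s}}\Big(\frac{d_\Omega}\delta\Big)\ \text{ if }\gamma=s-\tfrac12 .
\]

{\sc III. Strongly singular nonlinearity.} If $q>q^*$, then $u\asymp\delta^{\frac{2s}{q+1}}$.
\end{theorem}

For the censored Laplacian and $q=\frac1{2s-1}$ this gives $u\asymp\delta^{2s-1}\ln^{1-1/2s}(d_\Omega/\delta)$. For the clamped plate, a solution exists exactly when $q<3$. For the Hardy operator with $\mu<\frac14$, the condition is $q<\frac{1+\gamma}{1-\gamma}$. For $\mu=\frac14$ it is $q\le3$, and $u\asymp(\delta\ln(d_\Omega/\delta))^{1/2}$ at $q=3$. A similar endpoint effect of the critical Hardy constant is known in exterior domains \cite{LLM}.

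Theorem \ref{t:power} is a special case of a result for nonlinearities of the following type.
\begin{itemize}
\item[(F)] $A^{-1}a(\delta(x))f(r)\le F(x,r)\le A\,a(\delta(x))f(r)$ for some $A\ge1$. Here $f:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and $a:(0,t_0]\to(0,\infty)$ is Borel, with $a(\tau)\le Aa(t)$ whenever $\frac12\le\tau/t\le2$.
\end{itemize}
There is no restriction on the growth of $f$ at $0$. Define
\[
M(t,\tau):=\frac{m(\tau)}{t^\gamma k(t\vee\tau)}=\frac{\tau^\gamma}{t^\gamma}\vee\frac{m(\tau)}{m(t)},
\]
\[
\Phi_t(\lambda):=t^\gamma\int_0^{t_0}\tau^\gamma k(t\vee\tau)\,a(\tau)\,f\big(\lambda M(t,\tau)\big)\,d\tau,
\qquad
\Psi(t):=\inf_{\lambda>0}\big(\lambda+\Phi_t(\lambda)\big).
\]

\begin{theorem}\label{t:general}
Assume \textup{(G)} and \textup{(F)}. Problem \eqref{PF} has a weak-dual solution if and only if
\begin{equation}\label{crit}
\int_0^{t_0}\tau^\gamma a(\tau)f(m(\tau))\,d\tau<\infty .
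\end{equation}
Every solution satisfies $u\asymp\Psi(\delta)$, with constants depending only on $N,s,\gamma,\Omega,A$ and the constants in \textup{(G)}. For $f(r)=r^{-q}$ and $t=\delta(x)$ this gives
\begin{equation}\label{formula}
\Big(\frac{u(x)}{t^\gamma}\Big)^{q+1}\asymp
\int_t^{t_0}k(\tau)\tau^{\gamma(1-q)}a(\tau)\,d\tau
+k(t)^{q+1}\int_0^{t}k(\tau)^{-q}\tau^{\gamma(1-q)}a(\tau)\,d\tau .
\end{equation}
\end{theorem}

For $s=\gamma=1$, condition \eqref{crit} is Taliaferro's condition $\int_0\tau a(\tau)\,d\tau<\infty$. If $\gamma>2s-1$ and $a$ is very singular, then $\Psi$ can be unbounded. This already happens for weak-dual solutions of linear problems \cite{AGV}.

We turn to uniqueness.

\begin{theorem}\label{t:uniq}
Assume \textup{(G)} and let $q$ be admissible. The solution of \eqref{P} is unique in each of the following cases:
\begin{itemize}
\item[(i)] $q\le1$;
\item[(ii)] \textup{(P)} holds, $s\le1$, and either $\gamma\le s-\frac12$ or $(2s-1)q\le2s+1$;
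\item[(iii)] \textup{(K)} holds.
\end{itemize}
Under \textup{(K)}, problem \eqref{PF} has at most one solution whenever $F$ is nonincreasing in $u$.
\end{theorem}

The next theorem, applied to the model kernel in a ball, shows that the ranges of $q$ in (i) and (ii) are optimal for every pair $(s,\gamma)$ that they cover.

\begin{theorem}\label{t:non}
Assume \textup{(G)} and let $q$ be admissible. In each of the following cases there is a symmetric kernel $R\in C^\infty(\Omega\times\Omega)$ with $0\le R\lesssim G$ such that \eqref{P}, with Green kernel $G+R$, has two distinct solutions.
\begin{itemize}
\item[(i)] $q>1$, $\Omega=-\Omega$ and $G(-x,-y)=G(x,y)$.
\item[(ii)] $\gamma>s-\frac12$ and $(2s-1)q>2s+1$. Here $R$ is positive semidefinite, so $G+R$ inherits \textup{(P)} from $G$.
\end{itemize}
If $G$ is the Green function of $-\Delta$, $N\ge3$ and $q>3$, then the kernel $G+R$ in \textup{(ii)} belongs to an operator satisfying \textup{(L1)--(L3)} and \textup{(G1)--(G3)}.
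\end{theorem}

Thus (L4) can be deleted from \cite[Theorem 3.3]{ANR} when $(2s-1)q\le 2s+1$, but not in general.

\section{Preliminary results and a domination principle}\label{s:prel}

\subsection{Preliminary results}
Put $D(x,y)=|x-y|+\delta(x)+\delta(y)$ and $\varrho(x,y)=|x-y|^{N-2s}D(x,y)^{2\gamma}$. Since $D(x,y)\asymp|x-y|\vee\delta(x)$, the estimate in (G) reads
\begin{equation}\label{K}
G(x,y)\asymp K(x,y):=\frac{\delta(x)^\gamma\delta(y)^\gamma}{\varrho(x,y)} .
\end{equation}
If $|x-y|\le2|x-z|$, then $D(x,y)\le2|x-y|+2\delta(x)\le4D(x,z)$. Otherwise $|x-y|\le2|y-z|$, and the same holds with $x$ and $y$ exchanged. Hence, with $\kappa=2^{N-2s+4\gamma}$,
\begin{equation}\label{qm}
\varrho(x,y)\le\kappa\,\big(\varrho(x,z)\vee\varrho(z,y)\big).
\end{equation}

As $\varrho$ is bounded and $\delta(y)\le D(x,y)$, we have
\begin{equation}\label{hopf}
\GG[g]\gtrsim\|g\|_X\,\delta^\gamma\quad(g\ge0),\qquad \GG[\delta^\gamma]\asymp\delta^\gamma .
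\end{equation}
By Fubini's theorem, $\GG$ is bounded on $X$, and $u$ is a weak-dual solution if and only if $F(\cdot,u)\in X$ and $u=\GG[F(\cdot,u)]$ a.e. We always take the representative given by this integral.

\begin{lemma}\label{l:comp}
Let $0\le g_n\le \bar g\in X$. Then, along a subsequence, $g_n\rightharpoonup g$ weakly in $X$ and $\GG[g_n]\to\GG[g]$ strongly in $X$.
\end{lemma}

\begin{proof}
Write $g_n=\vartheta_n\bar g$ with $0\le\vartheta_n\le1$. Pass to a weak$^*$ limit $\vartheta$ in $L^\infty(\Omega)$ and put $g=\vartheta\bar g$. Then $\GG[g_n](x)\to\GG[g](x)$ whenever $\GG[\bar g](x)<\infty$, and the convergence is dominated by $\GG[\bar g]\in X$.
\end{proof}

\subsection{Estimates on the Green kernel}
For $j\ge0$ let $t_j=2^{-j}t_0$, $I_j=(t_{j+1},t_j]$ and $S_j=\{x\in\Omega:\delta(x)\in I_j\}$. As $\tau$ ranges over the closure of $I_j$, the quantities $a(\tau)$, $k(t\vee\tau)$ and $M(t,\tau)$ vary by at most a fixed factor.

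\begin{lemma}\label{l:layer}
Let $x\in\Omega$, $t=\delta(x)$ and $j\ge0$. Then
\begin{equation}\label{layer}
\GG[\one_{S_j}](x)\asymp t^\gamma\,t_j^{\gamma+1}k(t\vee t_j).
\end{equation}
Moreover, if $u=\GG[g]$ with $g\ge0$, then for every $\tau\in I_j$
\begin{equation}\label{harnack}
\int_{S_j}G(x,y)u(y)\,dy\le C_*\,u(x)\,M(t,\tau)\,\GG[\one_{S_j}](x).
\end{equation}
The constants do not depend on $x$, $j$, $\tau$ or $g$.
\end{lemma}

\begin{proof}
Put $T=t\vee t_j$ and $V(r)=|S_j\cap B(x,r)|$. Normal coordinates near $\partial\Omega$ give a constant $L=L(\Omega)\ge4$ such that
\[
V(r)\lesssim t_j(r\wedge1)^{N-1}\quad(r>0),\qquad V(r)\asymp t_jr^{N-1}\quad(LT\le r\le Ld_\Omega).
\]
(For the finitely many layers not covered by these coordinates, take $Lt_j\ge d_\Omega$.) We also have $V(r)\lesssim t_jr^N/T$. This is clear if $T\le2t_j$. Otherwise $V(r)=0$ for $r<T/2$, and the first bound applies for $r\ge T/2$.

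For $y\in S_j$ we have $D(x,y)\asymp|x-y|+T$. Therefore
\[
\int_{S_j}\frac{dy}{\varrho(x,y)}\asymp\int_0^\infty\frac{V(r)}{r^{N-2s}(r+T)^{2\gamma}}\,\frac{dr}r .
\]
The range $LT\le r\le Ld_\Omega$ contributes $\asymp t_jk(T)$. The ranges $r<LT$ and $r>Ld_\Omega$ contribute $\lesssim t_jT^{2s-2\gamma-1}$ and $\lesssim t_j$, and both are $\lesssim t_jk(T)$. Thus
\begin{equation}\label{layer0}
\int_{S_j}\frac{dy}{\varrho(x,y)}\asymp t_j\,k(\delta(x)\vee t_j)\le t_jk(t_j),
\end{equation}
which proves \eqref{layer}.

By \eqref{K} and \eqref{qm} we have the 3G inequality
\[
G(x,y)G(y,z)\lesssim G(x,z)\,\delta(y)^{2\gamma}\Big(\frac1{\varrho(x,y)}+\frac1{\varrho(z,y)}\Big).
\]
Integrate it over $y\in S_j$ using \eqref{layer0}, and then against $g(z)\,dz$. The left side of \eqref{harnack} is then $\lesssim u(x)t_j^{2\gamma+1}k(t_j)$. By \eqref{layer}, this is comparable to the right side.
\end{proof}

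\subsection{A domination principle}
The next lemma takes the place of Kato's inequality. Principles of this kind for quasi-metric kernels are known \cite{GV}, and we include a proof of the form we need. It combines the Ptolemy inequality (see \cite{HN}) with the nearest point argument of \cite[Lemma 2.1]{V}.

\begin{lemma}\label{l:dom}
There is a constant $C$ with the following property. If $g,h\ge0$ are measurable and $\GG[g]\le\GG[h]$ on $\{g>0\}$, then $\GG[g]\le C\,\GG[h]$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$, and put $\varrho_x(y,z)=\varrho(y,z)/(\varrho(x,y)\varrho(x,z))$ for $y,z\ne x$. Then $\varrho_x$ satisfies \eqref{qm} with constant $\kappa^2$. Indeed, this amounts to
\[
\varrho(y,z)\varrho(x,w)\le\kappa^2\max\{\varrho(y,w)\varrho(z,x),\ \varrho(w,z)\varrho(x,y)\}.
\]
By symmetry we may suppose that $\varrho(y,w)$ is the smallest of the four factors on the right. Then \eqref{qm} gives $\varrho(y,z)\le\kappa\varrho(w,z)$ and $\varrho(x,w)\le\kappa\varrho(x,y)$, as required.

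Let $E\subset\{g>0\}\setminus\{x\}$ be compact with $|E|>0$. The kernel $1/\varrho_x$ is lower semicontinuous, and Lebesgue measure on $E$ has finite energy. So some probability measure $\nu$ on $E$ minimizes the energy $\iint\varrho_x^{-1}d\nu\,d\nu$, with minimum $W\in(0,\infty)$. Put $H(z)=\int\varrho_x(y,z)^{-1}d\nu(y)$. The first variation gives $\int H\,d\nu'\ge W$ for every probability measure $\nu'$ on $E$ of finite energy. Hence $H\ge W$ a.e.\ on $E$, and also $\nu$-a.e. Since $\int H\,d\nu=W$ and $H$ is lower semicontinuous, $H\le W$ on $\supp\nu$.

Given $z\ne x$, let $z'$ minimize $\varrho_x(z,\cdot)$ on $\supp\nu$. Then $\varrho_x(z',y)\le\kappa^2\varrho_x(z,y)$ for $y\in\supp\nu$, so $H(z)\le\kappa^2H(z')\le\kappa^2W$.

The measure $d\omega(y)=W^{-1}\delta(x)^\gamma\delta(y)^{-\gamma}\varrho(x,y)\,d\nu(y)$ has potential
\[
K\omega(z):=\int K(y,z)\,d\omega(y)=K(x,z)H(z)/W .
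\]
Thus $K\omega\ge K(x,\cdot)$ a.e.\ on $E$, and $K\omega\le\kappa^2K(x,\cdot)$ in $\Omega$. Consequently
\[
\GG[g\one_E](x)\lesssim\int_\Omega g\,K\omega\,dz\asymp\int_E\GG[g]\,d\omega\le\int_E\GG[h]\,d\omega\asymp\int_\Omega h\,K\omega\,dz\lesssim\GG[h](x).
\]
Take the supremum over $E$.
\end{proof}

\section{The singular problem: existence and boundary behavior}\label{s:ex}

In this section $a$, $f$ and $A$ are as in (F).

\subsection{Pointwise estimates}

\begin{proposition}\label{p:est}
Let $u=\GG[g]$ with $0\le g\in X$ and $g\ne0$.
\begin{itemize}
\item[(i)] If $g\ge A^{-1}a(\delta)f(u)$ a.e., then $u\gtrsim\Psi(\delta)$ in $\Omega$.
\item[(ii)] If $g\le A\,a(\delta)f(u)$ a.e., then $u\lesssim\Psi(\delta)$ in $\Omega$.
\end{itemize}
The constants depend only on $N,s,\gamma,\Omega,A$ and the constants in \textup{(G)}.
\end{proposition}

\begin{proof}
Fix $x\in\Omega$ and put $t=\delta(x)$.

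(i) We may assume $u(x)<\infty$. Let $\lambda=2C_*u(x)$ and $\tau\in I_j$. By \eqref{harnack} and Chebyshev's inequality, the set $\{y\in S_j:u(y)\le\lambda M(t,\tau)\}$ carries at least half of the measure $G(x,y)\,dy$ of $S_j$. On this set $g\gtrsim a(\tau)f(\lambda M(t,\tau))$. By \eqref{layer},
\[
\int_{S_j}G(x,y)g(y)\,dy\gtrsim t_j\,t^\gamma\tau^\gamma k(t\vee\tau)a(\tau)f(\lambda M(t,\tau)).
\]
Averaging over $\tau\in I_j$ and summing over $j$ gives $u(x)\gtrsim\Phi_t(\lambda)$. Hence $\Psi(t)\le\lambda+\Phi_t(\lambda)\lesssim u(x)$.

(ii) Let $\lambda>0$ and $h(y)=\lambda M(t,\delta(y))$, so that $h(x)=\lambda$. Choose $C_1$ with $M(t,\tau)\le C_1M(t,\tau')$ for all $\tau,\tau'\in I_j$ and all $j$ and $t$. Put $E=\{u\le C_1h\}$.

On $S_j\setminus E$ we have $g\lesssim a(\tau)f(\lambda M(t,\tau))$ for every $\tau\in I_j$. Using \eqref{layer}, averaging and summing as before, we get $\GG[g\one_{\Omega\setminus E}](x)\lesssim\Phi_t(\lambda)$.

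To treat $E$, take $J$ with $t_J<t$ and put
\[
E_J=E\cap\{\delta\ge t_J\},\qquad h_J=\lambda t^{-\gamma}\one_{S_0}+\lambda m(t)^{-1}t_J^{-\gamma-1}\one_{S_J}.
\]
By \eqref{layer}, on $\{\delta\ge t_J\}$ we have
\[
\GG[h_J]\asymp\lambda\,\frac{\delta^\gamma}{t^\gamma}+\lambda\,\frac{m(\delta)}{m(t)}\asymp h .
\]
So $\GG[g\one_{E_J}]\le u\lesssim\GG[h_J]$ on $E_J$, and Lemma \ref{l:dom} gives $\GG[g\one_{E_J}](x)\lesssim\GG[h_J](x)\asymp\lambda$. Letting $J\to\infty$ we obtain $u(x)\lesssim\lambda+\Phi_t(\lambda)$. Now minimize over $\lambda$.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{l:scale}
The integral $I(c)=\int_0^{t_0}\tau^\gamma a(\tau)f(c\,m(\tau))\,d\tau$ is finite either for all $c>0$ or for none. In the second case $\Psi\equiv\infty$. In the first case $\Psi\lesssim m$, and if $\gamma\ge s-\frac12$ then $\Psi(t)=o(m(t))$ as $t\to0$.
\end{lemma}

\begin{proof}
Only small $\tau$ matter for convergence. If $\gamma=2s-1$, then $m\asymp1$ and the first claim is clear. Otherwise $m(\ell\tau)/m(\tau)\to\ell^\beta$ as $\tau\to0$, with $\beta=\gamma\wedge(2s-1-\gamma)\ne0$. Given $c,c'>0$, we can thus choose $\ell>0$ with $c\,m(\ell\tau)\ge c'm(\tau)$ for small $\tau$. Since $a(\ell\tau)\asymp a(\tau)$, the substitution $\tau\mapsto\ell\tau$ shows that $I(c')<\infty$ implies $I(c)<\infty$.

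For $\tau\le t$ we have $M(t,\tau)=m(\tau)/m(t)$. So $\Phi_t(\lambda)<\infty$ implies $I(\lambda/m(t))<\infty$, which proves the second claim. Finally, take $\lambda=\varepsilon m(t)$. Then $\lambda M(t,\tau)\ge\varepsilon m(\tau)$, and
\[
\frac{\Psi(t)}{m(t)}\le\varepsilon+\int_0^{t_0}\frac{k(t\vee\tau)}{k(t)}\,\tau^\gamma a(\tau)f(\varepsilon m(\tau))\,d\tau\le\varepsilon+I(\varepsilon).
\]
If $\gamma\ge s-\frac12$, then $k(t)\to\infty$ as $t\to0$, and the integral tends to $0$ by dominated convergence.
\end{proof}

\begin{proposition}\label{p:ex}
Assume \eqref{crit}. Suppose that $F(x,r)\le A\,a(\delta(x))f(r)$, and that $\inf_{0<r\le b}F(x,r)>0$ for all $x\in\Omega$ and $b>0$. Then \eqref{PF} has a weak-dual solution.
\end{proposition}

\begin{proof}
Let $F_n(x,r)=n\wedge F(x,r+\frac1n)$. The map $u\mapsto\GG[F_n(\cdot,u)]$ is continuous on the nonnegative cone of $X$, and its range is relatively compact by Lemma \ref{l:comp}. Schauder's theorem gives $u_n=\GG[g_n]$ with
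\[
0<g_n=F_n(\cdot,u_n)\le A\,a(\delta)f(u_n).
\]
By Proposition \ref{p:est}(ii), $u_n\lesssim\Psi(\delta)$ uniformly in $n$. In particular the $u_n$ are uniformly bounded on $S_0$, so $\inf_n\|g_n\|_X>0$. By \eqref{hopf} there is $c>0$ such that
\begin{equation}\label{gn}
u_n\ge c\,\delta^\gamma,\qquad g_n\le A\,a(\delta)f(c\,\delta^\gamma).
\end{equation}

We claim that
\begin{equation}\label{tight}
\lim_{j\to\infty}\ \sup_n\int_{\{\delta\le t_j\}}g_n\delta^\gamma\,dx=0 .
\end{equation}
If $\gamma<s-\frac12$, then $m(\tau)\asymp\tau^\gamma$, and the majorant in \eqref{gn} lies in $X$ by Lemma \ref{l:scale}. If $\gamma\ge s-\frac12$, then \eqref{layer} and Lemma \ref{l:scale} give
\[
t_jm(t_j)\int_{\{\delta\le t_j\}}g_n\delta^\gamma dx\lesssim\int_\Omega g_n\GG[\one_{S_j}]\,dx=\int_{S_j}u_n\,dx\lesssim t_j\sup_{I_j}\Psi=o(t_jm(t_j)).
\]
This proves \eqref{tight}.

By \eqref{gn}, Lemma \ref{l:comp} applies to $g_n\one_{\{\delta>t_j\}}$ for each $j$. A diagonal argument and \eqref{tight} yield a subsequence with $g_n\rightharpoonup g$ in $X$, and $u_n\to u=\GG[g]$ in $X$ and a.e. Since $u\ge c\delta^\gamma$, we have $g_n\to F(\cdot,u)$ a.e. Hence $g=F(\cdot,u)$.
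\end{proof}

\subsection{Boundary behavior}

\begin{proof}[\textbf{Proof of Theorem \ref{t:general}}]
Proposition \ref{p:ex} shows that \eqref{crit} is sufficient. Any solution satisfies $u\asymp\Psi(\delta)$ by Proposition \ref{p:est}. As it is finite a.e., Lemma \ref{l:scale} shows that \eqref{crit} is necessary. If $f(r)=r^{-q}$, then $\Phi_t(\lambda)=\lambda^{-q}\Phi_t(1)$, so
\[
\Psi(t)^{q+1}\asymp\Phi_t(1)=t^{\gamma(q+1)}\int_0^{t_0}k(t\vee\tau)^{q+1}k(\tau)^{-q}\tau^{\gamma(1-q)}a(\tau)\,d\tau .
\]
This is \eqref{formula}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:power}}]
Take $a=1$ and $f(r)=r^{-q}$. Condition \eqref{crit} becomes $\int_0^{t_0}\tau^{\gamma(1-q)}k(\tau)^{-q}d\tau<\infty$. We use \eqref{k}.

\textbf{Case 1:} $\gamma>s-\frac12$. The condition is $q(2s-1-\gamma)<\gamma+1$, that is, $q<q^\sharp$. The right side of \eqref{formula} is then comparable to
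\[
\int_t^{t_0}\tau^{2s-\gamma(q+1)-1}\,d\tau+t^{2s-\gamma(q+1)}.
\]
This is comparable to $1$ if $q<q^*$, to $\ln(d_\Omega/t)$ if $q=q^*$, and to $t^{2s-\gamma(q+1)}$ if $q>q^*$. Note that $1/(q^*+1)=\gamma/2s$.

\textbf{Case 2:} $\gamma=s-\frac12$. Here $q^*=q^\sharp=1+\frac1\gamma>1$. The condition fails for $q>q^\sharp$. It holds for $q<q^\sharp$, and then the right side of \eqref{formula} is comparable to $1$. For $q=q^\sharp$ we have $\tau^{\gamma(1-q)}=-k'(\tau)$. The condition holds because $q>1$, and the right side of \eqref{formula} equals
\[
\frac{k(t)^2-k(t_0)^2}2+\frac{k(t)^2}{q-1}\asymp\ln^2\Big(\frac{d_\Omega}t\Big).
\]

\textbf{Case 3:} $\gamma<s-\frac12$. The condition is $q<1+\frac1\gamma$. It implies that $q<q^*$ and that the right side of \eqref{formula} is comparable to $1$.
\end{proof}

\section{Uniqueness and non-uniqueness}\label{s:un}

\subsection{Uniqueness}
The contraction argument for $q<1$ is standard (compare \cite{V}), and the case $q=1$ is classical for continuous kernels on compact sets \cite{KN}. The borderline case of (ii) uses the IMS localization identity from spectral theory. Part (iii) is the usual resolvent proof of Kato's inequality.

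\begin{proof}[\textbf{Proof of Theorem \ref{t:uniq}}]
Let $u,v$ be solutions of \eqref{P}. By Theorem \ref{t:power}, $u\asymp v$.

(i) The integral equation gives $\|\ln(v/u)\|_\infty\le q\|\ln(v/u)\|_\infty$, which settles $q<1$. Let $q=1$ and $\varphi=v/u$. The kernel $\pi(x,y)=G(x,y)/(u(x)u(y))$ is positive and symmetric, and
\[
\int_\Omega\pi(x,y)\,dy=1,\qquad\varphi(x)=\int_\Omega\pi(x,y)\varphi(y)^{-1}\,dy .
\]
Jensen's inequality and integration in $x$ give $\int\ln\varphi\ge-\int\ln\varphi$, with strict inequality unless $\varphi$ is constant. Exchanging $u$ and $v$ gives the reverse inequality. So $\varphi$ is constant, and then $\varphi=1$.

(ii) We may assume $q>1$. Put $h=u^{-q}-v^{-q}$. Then $|h|\lesssim u^{-q}$ and
\begin{equation}\label{mono}
h\,\GG[h]=h(u-v)=-|h|\,|u-v| .
\end{equation}
By (P) and dominated convergence, $\int g\,\GG[g]\ge0$ whenever $\int|g|\,\GG[|g|]<\infty$. Hence $u=v$ if $\int u^{1-q}<\infty$. Theorem \ref{t:power} gives $u\gtrsim\delta^\gamma\vee\delta^{2s/(q+1)}$, so this integral is finite if $q<1+\frac1\gamma$ or $(2s-1)q<2s+1$.

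There remains the case $q=\frac{2s+1}{2s-1}$ with $\gamma\ge s-\frac12$. If $\gamma>s-\frac12$, then $u\asymp\delta^{s-1/2}$. If $\gamma=s-\frac12$, then $u\asymp\delta^\gamma k(\delta)^{2/(q+1)}$, and $q\ge3$ because $s\le1$. In both cases
\[
\delta^\gamma|h|\lesssim|k'(\delta)|\,k(\delta)^{-3/2}.
\]
Put $k_j=k(t_j)$ and $\omega_j=\int_{k_j}^{k_{j+1}}r^{-3/2}dr$, and note that $k_{j+1}\asymp k_j$. By \eqref{layer},
\[
\iint_{S_i\times S_j}|h(x)|G(x,y)|h(y)|\,dx\,dy\lesssim(k_i\wedge k_j)\,\omega_i\omega_j .
\]
For $0<\varepsilon<1$ let $\eta=k_j^{-\varepsilon}$ on $S_j$. Since $\sum_j(k_i\wedge k_j)\omega_j\lesssim k_i^{1/2}$, we have
\[
\int_\Omega\eta^2|h|\,\GG[|h|]\,dx\lesssim\sum_ik_i^{1/2-2\varepsilon}\omega_i\lesssim\int_{k_0}^\infty r^{-1-2\varepsilon}dr\lesssim\frac1\varepsilon .
\]
So all terms converge absolutely in the identity
\[
\int_\Omega\eta^2h\,\GG[h]\,dx=\int_\Omega\eta h\,\GG[\eta h]\,dx+\frac12\iint(\eta(x)-\eta(y))^2h(x)G(x,y)h(y)\,dx\,dy .
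\]
The first term on the right is nonnegative. For $i<j$ we have $0\le k_i^{-\varepsilon}-k_j^{-\varepsilon}\le\varepsilon k_i^{-\varepsilon}\ln(k_j/k_i)$. So the absolute value of the last term is at most a constant times
\[
\varepsilon^2\sum_ik_i^{1-2\varepsilon}\omega_i\int_{k_i}^\infty\ln^2\Big(\frac r{k_i}\Big)\frac{dr}{r^{3/2}}\lesssim\varepsilon^2\sum_ik_i^{1/2-2\varepsilon}\omega_i\lesssim\varepsilon .
\]
By \eqref{mono}, $\int\eta^2|h||u-v|\lesssim\varepsilon$. Letting $\varepsilon\to0$ and using Fatou's lemma, we get $u=v$.

(iii) Now let $u,v$ solve \eqref{PF} with $F$ nonincreasing. Put $h=F(\cdot,u)-F(\cdot,v)\in X$ and $w=u-v=\GG[h]$. Let $J_n=n(\LL+n)^{-1}$ and $\zeta=\GG[\delta^\gamma]\asymp\delta^\gamma$. On $L^2(\Omega)$ we have $n(I-J_n)\GG=J_n$, so $J_n\zeta\le\zeta$ by (K). Being symmetric and positivity preserving, $J_n$ therefore extends to a contraction of $L^1(\Omega,\zeta\,dx)=X$. By density, $J_n\to I$ strongly on $X$, and the identity persists there. Thus
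\[
\int_\Omega\sign(w)\,(J_nh)\,\zeta\,dx=n\int_\Omega\big(|w|-\sign(w)J_nw\big)\zeta\,dx\ge0 .
\]
Since $\sign(w)h=-|h|$, the limit $n\to\infty$ gives $h=0$. Hence $w=0$.
\end{proof}

\subsection{Non-uniqueness}
In both constructions we first build the solutions, and then choose $R$ to fit them.

\begin{proof}[\textbf{Proof of Theorem \ref{t:non}(i)}]
Take a ball $B\Subset\Omega$ disjoint from $-B$, and $\chi_1\in C_c^\infty(B)$ with $0\le\chi_1\le1$. Put $\chi_2(x)=\chi_1(-x)$ and $U=\Lambda(\chi_1+2\chi_2)$, with $\Lambda\ge1$. Proposition \ref{p:ex} gives a solution of $w=\GG[(U+w)^{-q}]$. By Proposition \ref{p:est}(ii) and \eqref{hopf}, $c\Lambda^{-q}\delta^\gamma\le w\le C$, with $c$ and $C$ independent of $\Lambda$ and $\chi_1$.

Let $u=U+w$ and $\mu_i=\int\chi_iu^{-q}dx$. Choose $\Lambda$ large, and then $\chi_1$ with $|B\setminus\{\chi_1=1\}|$ small. Then $\mu_1/\mu_2$ is as close to $2^q$ as we wish, so we can arrange $\mu_1>2\mu_2$. The kernel
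\[
R=\frac{\Lambda}{\mu_1^2-\mu_2^2}\Big[(\mu_1-2\mu_2)(\chi_1\otimes\chi_1+\chi_2\otimes\chi_2)+(2\mu_1-\mu_2)(\chi_1\otimes\chi_2+\chi_2\otimes\chi_1)\Big]
\]
satisfies $0\le R\lesssim G$ and maps $u^{-q}$ to $U$. So $u$ solves \eqref{P} for the kernel $G+R$. This kernel is invariant under $(x,y)\mapsto(-x,-y)$, so $u(-x)$ is also a solution. The two differ once $\Lambda>C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:non}(ii) and of the last assertion}]
Put $\alpha=\frac{2s}{q+1}$. The hypotheses give
\[
q>1,\qquad \alpha(q-1)>1,\qquad 2s-1-\gamma<\alpha<\gamma .
\]
Summing \eqref{layer} over $j$, we find $\GG[\delta^{-\alpha q}]\asymp\delta^\alpha$, and in particular $\delta^{-\alpha q}\in X$. By Proposition \ref{p:est}(ii) there is $C_0$ such that
\begin{equation}\label{C0}
z=\GG[g],\quad g\in X,\quad 0<g\le z^{-q}\qquad\Longrightarrow\qquad z\le C_0\delta^\alpha .
\end{equation}
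We use three parameters: $\Lambda\ge1$, $\eta\in(0,1)$ and an integer $n\ge4$. In Steps 1 and 2 the implicit constants do not depend on them.

\smallskip
\textbf{Step 1: a tree of balls.} Near a boundary point write $\Omega=\{x_N>\varphi(x')\}$ with $|\nabla\varphi|\le\frac1{10}$. Take a small cube in $\mathbb R^{N-1}$, divide it into $n^{N-1}$ equal cubes, and repeat indefinitely. To a cube with center $y'$ and side $\ell$ attach the ball $B$ with center $x_B=(y',\varphi(y')+\ell)$ and radius $r_B=\ell/4$. On $B$ we have $\ell/2<x_N-\varphi(x')<3\ell/2$. So these balls form a disjoint family $\mathcal B$, locally finite in $\Omega$, and $\delta\asymp r_B$ on $B$. Each $B$ has $n^{N-1}$ children, of radius $r_B/n$ and at distance $\lesssim r_B$ from $B$. Put $\theta_B=2$ in even generations and $\theta_B=\frac12$ in odd ones.

Choose $\chi,\tilde\chi\in C_c^\infty(B(0,1))$ with values in $[0,1]$, such that $\chi=1$ on $\supp\tilde\chi$ and $|B(0,1)\setminus\{\tilde\chi=1\}|\le\eta$. Let $\chi_B(x)=\chi((x-x_B)/r_B)$, and define $\tilde\chi_B$ likewise. Put
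\[
\phi_B=\Lambda r_B^\alpha\chi_B,\qquad\psi_B=\sum_{B'\text{ child of }B}r_{B'}^\alpha\tilde\chi_{B'} .
\]
For $\tau=(\tau_B)\in\mathcal T:=[0,2^{q+1}]^{\mathcal B}$ put
\[
U=\sum_B(\phi_B+\psi_B),\qquad V_\tau=\sum_B(\theta_B\phi_B+\tau_B\psi_B).
\]
Since $U,V_\tau\lesssim\Lambda\delta^\alpha$, there is $\varepsilon=\varepsilon(\Lambda)\in(0,C_0)$, independent of $\eta$, $n$ and $\tau$, such that
\begin{equation}\label{eps}
\GG[(W+C_0\delta^\alpha)^{-q}]\ge\varepsilon\delta^\alpha\qquad\text{for }W=U\text{ and }W=V_\tau .
\end{equation}

\smallskip
\textbf{Step 2: choice of the parameters.} Let $u=U+w$ and $v=V_\tau+z$, where $\tau\in\mathcal T$ and $w,z$ are any measurable functions between $\varepsilon\delta^\alpha$ and $C_0\delta^\alpha$. Define
\[
\mu_B=\int\phi_Bu^{-q},\quad\mu_B'=\int\psi_Bu^{-q},\quad
\sigma_B=\frac1{\mu_B}\int\phi_Bv^{-q},\quad\sigma'_B=\frac1{\mu'_B}\int\psi_Bv^{-q}.
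\]
On $\{\tilde\chi_B=1\}$, both $u$ and $v/\theta_B$ equal $\Lambda r_B^\alpha(1+O(\Lambda^{-1}))$. The rest of $B$ has measure $O(\eta|B|)$, and there $u,v\gtrsim\varepsilon r_B^\alpha$. Put $e=\Lambda^{-1}+\eta(\Lambda/\varepsilon)^q$. For small $e$ it follows that, uniformly in $B$,
\begin{gather*}
\mu_B=(1+O(e))\,|B|\,(\Lambda r_B^\alpha)^{1-q},\qquad
\frac{\mu_B'}{\mu_B}=(1+O(e))\,\frac{n^{\alpha(q-1)-1}}{\Lambda},\\
\sigma_B=\theta_B^{-q}+O(e),\qquad\sigma_B'=\theta_B^{q}+O(e).
\end{gather*}
As $q>1$, the number $\theta_B$ lies strictly between $\theta_B^{-q}$ and $\theta_B^q$. Fix $\Lambda$ large and then $\eta$ small. Then $\sigma_B,\sigma_B'\le2^{q+1}$, and the number $p_B$ defined by
\begin{equation}\label{pB}
(1-p_B)\sigma_B+p_B\sigma_B'=\theta_B
\end{equation}
lies in $[c,1-c]$ for some $c=c(q)>0$. As $\alpha(q-1)>1$, we can then fix $n$ so large that $p_B':=p_B\mu_B/\mu_B'\le c$. These choices are uniform in $B$, $w$, $z$ and $\tau$.

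\smallskip
\textbf{Step 3: the two functions.} Proposition \ref{p:ex} gives a solution of $w=\GG[(U+w)^{-q}]$. By \eqref{C0} and \eqref{eps}, $\varepsilon\delta^\alpha\le w\le C_0\delta^\alpha$. Fix $u=U+w$.

For $0\le z\in X$ and $\tau\in\mathcal T$, compute the quantities of Step 2 with $v=V_\tau+\hat z$, where $\hat z=(z\vee\varepsilon\delta^\alpha)\wedge C_0\delta^\alpha$. Consider the map
\[
(z,\tau)\longmapsto\Big(\GG\big[(V_\tau+(z\vee\varepsilon\delta^\alpha))^{-q}\big],\ \big(p_B'\sigma_B+(1-p_B')\sigma_B'\big)_{B\in\mathcal B}\Big).
\]
It sends $\{z\in X:z\ge0\}\times\mathcal T$ into itself. With the product topology on $\mathcal T$, it is continuous by dominated convergence, and its range is relatively compact by Lemma \ref{l:comp}. The Schauder--Tychonoff theorem gives a fixed point $(z,\tau)$. By \eqref{C0} and then \eqref{eps}, $\hat z=z$. Thus $v=V_\tau+z$ satisfies
\begin{equation}\label{fix}
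v=V_\tau+\GG[v^{-q}],\qquad p_B'\sigma_B+(1-p_B')\sigma_B'=\tau_B .
\end{equation}
Also $v\ne u$, since $v/u$ is close to $\theta_B$ on $\{\tilde\chi_B=1\}$.

\smallskip
\textbf{Step 4: the kernel.} Let $R=\sum_BR_B$, where
\[
R_B=\frac{1-p_B}{\mu_B}\,\phi_B\otimes\phi_B+\frac{p_B}{\mu_B'}\,(\phi_B\otimes\psi_B+\psi_B\otimes\phi_B)+\frac{1-p_B'}{\mu_B'}\,\psi_B\otimes\psi_B .
\]
The coefficient matrix has positive entries and determinant $(1-p_B-p_B')/(\mu_B\mu_B')\ge0$. So $R$ is smooth, symmetric, nonnegative and positive semidefinite.

By Step 2, $R_B\lesssim r_B^{\alpha(q+1)-N}=r_B^{2s-N}$. On the support of $R_B$ we have $\delta(x)\asymp\delta(y)\asymp r_B\gtrsim|x-y|$, and hence $G\gtrsim r_B^{2s-N}$. Each point lies in at most two of these supports, so $R\lesssim G$.

By construction, $R_B$ maps $u^{-q}$ to $\phi_B+\psi_B$. By \eqref{pB} and \eqref{fix}, it maps $v^{-q}$ to $\theta_B\phi_B+\tau_B\psi_B$. Hence $u$ and $v$ both solve \eqref{P} for the kernel $G+R$. This proves (ii).

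\smallskip
\textbf{Step 5: the Laplacian.} Let $\LL=-\Delta$, so that $s=\gamma=1$, and write $(\xi,\zeta)=\int_\Omega\nabla\xi\cdot\nabla\zeta\,dx$. Since $\nabla\chi\cdot\nabla\tilde\chi=0$, all the functions $\phi_B$ and $\psi_B$ are mutually orthogonal for this product. Diagonalizing each $R_B$, we get $R=\sum_j\lambda_je_j\otimes e_j$, where the $e_j\in C_c^\infty(\Omega)$ are orthonormal in $H_0^1(\Omega)$ and have locally finite supports. The $\lambda_j\ge0$ are bounded, because the trace of the block $R_B$ is at most
\[
\frac{(\phi_B,\phi_B)}{\mu_B}+\frac{(\psi_B,\psi_B)}{\mu_B'}\lesssim r_B^{\alpha(q+1)-2}=1 .
\]
So $T\xi=\xi+\sum_j\lambda_j(\xi,e_j)e_j$ defines a bounded self-adjoint operator on $H_0^1(\Omega)$ with $T\ge I$. The operator with kernel $G+R$ is $T\GG$. The inverse
\[
T^{-1}\xi=\xi-\sum_j\frac{\lambda_j}{1+\lambda_j}(\xi,e_j)e_j
\]
preserves $C_c^\infty(\Omega)$, since the sum is then finite. Therefore $-\Delta T^{-1}$ maps $C_c^\infty(\Omega)$ into $L^2(\Omega)$, and its form $(T^{-1}\xi,\zeta)$ is symmetric and equivalent to the Dirichlet form. Its Friedrichs extension has form domain $H_0^1(\Omega)$ and inverse $T\GG$. This gives (L1)--(L3) and (G1). Conditions (G2) and (G3) hold because $R$ is smooth and $0\le R\lesssim G$.
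\end{proof}

\section{Appendix}

We justify the comparison of assumptions made in Section \ref{s:def}.

\begin{proposition}\label{p:app}
Assume \textup{(L1)--(L4)}, \textup{(G1)} and \textup{(G2)}. Then \textup{(K)} holds and $\gamma\ge2s-1$.
\end{proposition}

\begin{proof}
The bounded operators $\GG$ and $\LL^{-1}$ agree on $C_c^\infty(\Omega)$, so (P) holds. Kato's inequality \cite[Proposition 4.5]{ANR} states that, for $h\in X$, $w=\GG[h]$ and $0\le\xi\in\delta^\gamma L^\infty(\Omega)$,
\[
\int_\Omega w^+\xi\,dx\le\int_\Omega\sign^+(w)\,h\,\GG[\xi]\,dx .
\]
If $w=(\LL+n)^{-1}g$ with $g\le0$, take $h=g-nw$. This gives $w\le0$, so (K) holds.

Next let $u=\GG[\one_{S_j}]$, $v=\GG[1]$, $b=\sup_{S_j}u$ and $p(r)=((r-b)^+)^2$. By (L4),
\[
\int_\Omega p(u)\,dx=\langle p(u),v\rangle_{\mathbb H}\le\langle u,p'(u)v\rangle_{\mathbb H}=\int_{S_j}p'(u)v\,dx=0 .
\]
So $u\le b$ a.e. By \eqref{layer}, $u\asymp t_j^{\gamma+1}$ on $S_0$, while $b\asymp t_j^{\gamma+1}m(t_j)$. Hence $m(t_j)\gtrsim1$ for all $j$, which by \eqref{k} means that $\gamma\ge2s-1$.
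\end{proof}

\end{document}
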